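\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}

\title{The degree of symmetry of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(M\) be a quasitoric manifold over a polytope \(P\).
We bound the simple factors and the dimension of every compact connected Lie subgroup of \(\Homeo(M)\) in terms of \(P\).
The subgroup need not contain the torus or act smoothly.
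The bound is sharp for flag polytopes and for their products with simplices.
If \(P\) is flag and not a prism, then every compact Lie subgroup of \(\Homeo(M)\) which acts trivially on cohomology is isomorphic to a subgroup of the torus.
\end{abstract}

\maketitle

\section{Introduction}

A closed \(2n\)-dimensional manifold \(M\) with a locally standard action of an \(n\)-dimensional torus \(T\) is called quasitoric if its orbit space is a simple polytope \(P\).
The notion is due to Davis and Januszkiewicz \cite{DJ}.
Smooth projective toric varieties are the main examples.

For symplectic toric manifolds, Masuda \cite{Masuda} and McDuff and Tolman \cite{MT} found a maximal compact connected group of symplectomorphisms containing \(T\).
For every quasitoric manifold, Wiemeler \cite{W1} constructed a compact connected Lie group \(G_M\subset\Homeo(M)\) which contains, up to conjugation, every compact connected Lie group extending the \(T\)-action smoothly.
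These results say nothing about groups which do not contain \(T\).
In particular, they leave open whether \(G_M\) is the largest group acting on \(M\).

Define the degree of symmetry \(N(M)\) to be the maximal dimension of a compact Lie subgroup of \(\Homeo(M)\).
Its smooth version was studied with twisted Dirac operators in \cite{W2}.
There it is shown to be at most \(n^2+2n\), and at most \(3n\) if the facets of \(P\) can be coloured with \(n\) colours.
That paper also gives examples without smooth \(SU(2)\)-actions for even \(n\).
For odd \(n\) its examples exclude all semisimple groups except \(SU(2)\).

Here we prove a bound for all continuous actions on all quasitoric manifolds.
It depends on the following invariants of \(P\).
A \emph{primitive collection} is a minimal set of facets with empty intersection.
The \emph{weight} of a primitive collection \(I\) is
\[
w(I)=\begin{cases}|I|-1&\text{if }|J\setminus I|=1\text{ for some primitive collection }J,\\ |I|&\text{otherwise.}\end{cases}
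\]
Let \(h\geq2\).
We call a face \(\Phi\) of \(P\) \emph{\(h\)-rigid} if, for every face \(\Phi'\) disjoint from \(\Phi\), the facets containing \(\Phi\) or \(\Phi'\) include a primitive collection of weight less than \(h\).
Faces are understood to be non-empty, and \(P\) itself is an \(h\)-rigid face.
Let \(d_h\) be the least dimension of an \(h\)-rigid face.
Then \(n\geq d_2\geq d_3\geq\dots\), and \(d_h=0\) for \(h>n+1\).

\begin{theorem}\label{thm:main}
Let \(M\) be a \(2n\)-dimensional quasitoric manifold over \(P\), and let \(G\subset\Homeo(M)\) be a compact connected Lie group.
Denote by \(h_1,\dots,h_r\) the Coxeter numbers of the simple factors of \(G\).
\begin{enumerate}
\item We have \(\rank G\leq n\) and, for every \(h\geq2\),
\[
\sum_{s:\,h_s\geq h}(h_s-1)\leq d_h.
\]
\item We have \(\dim G\leq n+2d_2+d_3+d_4+\dots+d_{n+1}\).
\item If equality holds in (2), then \(G\) is locally isomorphic to
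\[
T^{n-d_2}\times\prod_{h\geq2}SU(h)^{(d_h-d_{h+1})/(h-1)}.
\]
\end{enumerate}
\end{theorem}

The two bounds quoted from \cite{W2} are special cases; see Corollary~\ref{cor:bounds}.
For many polytopes the theorem is sharp.
Recall that \(P\) is \emph{flag} if all its primitive collections have two elements.
By a \emph{prism} we mean a polytope which is combinatorially a product with an interval.
In a flag polytope which is not a prism every vertex is \(2\)-rigid.
So the next result covers all flag polytopes and all products of simplices.

\begin{cor}\label{cor:sharp}
Let \(P\) be combinatorially equivalent to \(Q\times\Delta^{n_1}\times\dots\times\Delta^{n_k}\), where \(Q\) has a \(2\)-rigid vertex.
The cases where \(Q\) is a point or \(k=0\) are allowed.
\begin{enumerate}
\item Every quasitoric manifold \(M\) over \(P\) satisfies
\[
N(M)\leq n+\sum_{l=1}^k n_l(n_l+1).
\]
\item Let \(L\) be a quasitoric manifold over \(Q\), let \(T^k\) act on \(L\) through a homomorphism to the torus of \(L\), and let
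\[
M=(S^{2n_1+1}\times\dots\times S^{2n_k+1})\times_{T^k}L.
\]
Then equality holds in (1), and \(N(M)=\dim G_M\).
Every compact connected Lie subgroup of \(\Homeo(M)\) of this dimension is locally isomorphic to \(G_M\).
\end{enumerate}
\end{cor}

For \(k=0\) we also control finite and other non-connected groups.

\begin{theorem}\label{thm:abelian}
Assume that \(P\) has a \(2\)-rigid vertex, for example that \(P\) is flag and not a prism.
Then every compact Lie subgroup of \(\Homeo(M)\) which acts trivially on \(H^2(M;\Z)\) is isomorphic to a closed subgroup of \(T\).
\end{theorem}

For \(n\geq2\) this applies to the permutohedral variety, and more generally to every smooth projective toric variety after all its orbit closures have been blown up.
In dimension four, the same conclusion was obtained by McCooey \cite{McCooey} for locally linear actions on all closed simply connected manifolds with \(b_2\geq3\).

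In dimension six we determine exactly which polytopes allow non-abelian connected symmetry groups.

\begin{theorem}\label{thm:six}
Let \(P\) be a simple \(3\)-polytope.
A non-abelian compact connected Lie group acts effectively on some quasitoric manifold over \(P\) if and only if \(P\) is a prism or is obtained from the simplex by successively cutting off vertices.
\end{theorem}

We do not compute \(N(M)\) for every quasitoric manifold.
The bound in Theorem~\ref{thm:main} depends only on \(P\), and an individual manifold need not attain it.

The idea of viewing equivariant cohomology as a deformation of the cohomology ring, and of excluding actions by showing that relations do not deform, is due to Puppe \cite{Puppe1,Puppe2}.
We add two steps to it.
First, we restrict to a space spanned by eigenvectors of Coxeter elements, over which the relations of small weight do not deform.
Second, we divide the Thom class of a fixed point component by the class of a rigid face, and count linear factors of the quotient.

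The paper has the following structure.
Section~\ref{sec:faces} collects facts about the cohomology of \(M\) and about rigid faces.
Section~\ref{sec:fixed} treats fixed points of arbitrary torus actions on \(M\).
Section~\ref{sec:relations} shows which relations lift to equivariant cohomology.
Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} are proved in Section~\ref{sec:bounds}.
Section~\ref{sec:homological} contains a homological obstruction which implies Theorem~\ref{thm:six}, and Section~\ref{sec:nonconnected} contains the proof of Theorem~\ref{thm:abelian}.

\section{Primitive collections and rigid faces}
\label{sec:faces}

Let \(\mathfrak{F}\) be the set of facets of \(P\).
The subsets of \(\mathfrak{F}\) with non-empty intersection form a simplicial sphere \(K\), whose minimal non-faces are the primitive collections.
A simplex \(\tau\in K\) corresponds to a face of \(P\) of dimension \(n-|\tau|\), and we call \(\tau\) \(h\)-rigid if this face is \(h\)-rigid.
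This means that, whenever \(J\in K\) and \(\tau\cup J\notin K\), the set \(\tau\cup J\) contains a primitive collection of weight less than \(h\).

Choose an omniorientation of \(M\).
For \(i\in\mathfrak{F}\) let \(\lambda_i\in\Z^n\) be the characteristic vector and \(x_i\in H^2(M;\Z)\) the Poincar\'e dual of the characteristic submanifold.
Put \(x_J=\prod_{i\in J}x_i\) for \(J\subset\mathfrak{F}\).
By \cite[Theorem 4.14]{DJ}, the ring \(H^*(M;\Z)\) is torsion-free and is generated by the \(x_i\), subject to the relations
\begin{equation}\label{eq:rel}
\sum_{i\in\mathfrak{F}}\lambda_ix_i=0,\qquad x_I=0\ \text{ for every primitive collection }I.
\end{equation}

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item If \(\sigma\) is a maximal simplex of \(K\), then \(x_\sigma\) generates \(H^{2n}(M;\Z)\), and the \(x_k\) with \(k\notin\sigma\) form a basis of \(H^2(M;\Z)\).
\item If \(I,J\) are primitive collections with \(I\setminus J=\{k\}\) and \(J\setminus I=\{l\}\), then \(x_k,x_l\) are part of a basis of \(H^2(M;\Z)\).
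\item For \(\tau\in K\), the annihilator of \(x_\tau\) is generated by the \(x_J\) with \(J\in K\) and \(\tau\cup J\notin K\).
\end{enumerate}
\end{lemma}
\begin{proof}
The characteristic submanifolds in \(\sigma\) meet transversally in one point, and the \(\lambda_i\), \(i\in\sigma\), form a basis of \(\Z^n\).
This gives (1).
For (2), note that a maximal simplex containing \(I\cap J\) contains neither \(k\) nor \(l\).

Let \(M_\tau\) be the quasitoric submanifold over the face corresponding to \(\tau\).
Its simplicial complex is the link of \(\tau\).
Comparing the presentations (\ref{eq:rel}) for \(M\) and \(M_\tau\), we see that the restriction \(H^*(M)\to H^*(M_\tau)\) is onto, with kernel generated by the classes in (3).
As \(x_\tau\) is Poincar\'e dual to \(M_\tau\), this kernel is the annihilator of \(x_\tau\).
\end{proof}

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item If all primitive collections have at most \(\mu\) elements, then \(d_h=0\) for \(h>\mu\).
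\item If the facets can be coloured with \(n\) colours so that facets of the same colour are disjoint, then \(d_3=0\).
\item If \(P\) is flag and not a prism, then every vertex is \(2\)-rigid.
\item If \(P\) is as in Corollary~\ref{cor:sharp}, then \(d_h\leq\sum_{l:\,n_l+1\geq h}n_l\).
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) every face is \(h\)-rigid.
In case (2), a facet which does not contain a given vertex has the same colour as a facet through this vertex.
These two facets form a primitive collection of weight at most two.

In a flag polytope, a primitive collection of weight two is disjoint from all other primitive collections.
Then \(K\) is a suspension and \(P\) is a prism.
So in case (3) all weights are equal to one.

The primitive collections of a product are those of its factors, and they keep their weights.
The simplex \(\Delta^{n_l}\) has a single primitive collection, of weight \(n_l+1\).
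Hence the product of a \(2\)-rigid vertex of \(Q\), of a vertex of each \(\Delta^{n_l}\) with \(n_l+1<h\), and of all the remaining simplices is \(h\)-rigid.
This proves (4).
\end{proof}

\section{Fixed points of torus actions}
\label{sec:fixed}

From now on all actions are continuous, and we use Alexander--Spanier cohomology.
Let \(E\) be a torus or an elementary abelian \(p\)-group acting on \(M\).
We take coefficients in \(\C\) or \(\F_p\), respectively.
In the second case the word subtorus means subgroup.
The following results are classical; see \cite[Chapters V and XIII]{Borel} and \cite[Chapters 3 and 5]{AP}.
\begin{itemize}
\item (Localization.) For a closed invariant subset \(Z\subset M\), the restriction \(H_E^*(Z)\to H_E^*(Z^E)\) becomes an isomorphism when the Euler classes of the non-trivial characters of \(E\) are inverted.
\item (Duality.) The set \(M^E\) has finitely many components, and each component \(F\) satisfies Poincar\'e duality.
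We write \(\dim F\) for its formal dimension.
\item (Borel's formula.) Let \(F\) be a component of \(M^E\).
For a subtorus \(E'\) let \(F(E')\) be the component of \(M^{E'}\) containing \(F\).
Then, for every subtorus \(E_0\),
\begin{equation}\label{eq:borel}
\dim F(E_0)-\dim F=\sum_{E'\supset E_0}\bigl(\dim F(E')-\dim F\bigr),
\end{equation}
where \(E'\) runs through the subtori of corank one containing \(E_0\).
\end{itemize}
A proper closed subset of \(M\) has no cohomology in degree \(2n\).
Therefore \(H^{2n}(F)\neq0\) implies \(F=M\).

\begin{lemma}\label{lem:borel}
Assume that no non-trivial subtorus of \(E\) acts trivially, and let \(F\) be a component of \(M^E\).
\begin{enumerate}
\item For every subtorus \(E_0\neq1\) there is a subtorus \(E'\) of corank one with \(E'\not\supset E_0\) and \(\dim F(E')>\dim F\).
\item If all \(F(E')\) have even dimension, then \(\rank E\leq n\).
\end{enumerate}
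\end{lemma}
\begin{proof}
If (1) fails, then the right hand side of (\ref{eq:borel}) is the same for \(E_0\) and for the trivial group.
Then \(\dim F(E_0)=2n\), so that \(E_0\) acts trivially.
In the situation of (2), there are at most \(n\) subtori \(E'\) of corank one with \(\dim F(E')>\dim F\).
By (1), their intersection has rank zero.
\end{proof}

For the rest of this section let \(S\) be a torus acting on \(M\).
Let \(\mathfrak{s}\) be its complexified Lie algebra, so that \(H^*(BS)=\C[\mathfrak{s}]\).
Put \(V=H^2(M;\C)\) and choose a linear lift \(V\to H^2_S(M)\), \(x\mapsto\tx\), defined over \(\Q\).
We write \(\tx_J=\prod_{i\in J}\tx_i\).
The algebra \(H_S^*(M)\) is free over \(\C[\mathfrak{s}]\) and is generated by the \(\tx\).
In particular \(M^S\neq\emptyset\).
On a component \(F\) of \(M^S\) we have
\[
\tx|_F=x|_F+a_F(x)\in H^*(F)\otimes\C[\mathfrak{s}],
\]
where \(a_F(x)\) is a linear form on \(\mathfrak{s}\).
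We regard \(a_F\) as a linear map \(\mathfrak{s}\to V^*\) and call it the \emph{position} of \(F\).

\begin{lemma}\label{lem:positions}
The restriction \(H^*(M)\to H^*(F)\) is onto, and distinct components of \(M^S\) have distinct positions.
If \(S\) acts with finite kernel, then \(\dim S\leq n\).
\end{lemma}
\begin{proof}
After localization, the \(\tx\) generate \(H^*_S(M^S)\) as an algebra.
Hence the \(x|_F\) generate \(H^*(F)\), and the functions \(F\mapsto a_F(x)\) separate the components.
The first statement also holds for all subtori of \(S\).
So all \(F(S')\) have even dimension, and Lemma~\ref{lem:borel} applies.
\end{proof}

Let \(\tau\in K\).
We call a component \(F\) of \(M^S\) a \emph{\(\tau\)-component} if \(\tx_\tau|_F\neq0\).
Given \(F\), write \(\tau=\tau'\sqcup\tau''\), where \(\tau'=\{i\in\tau;\ a_F(x_i)\neq0\}\).
Then \(\tx_{\tau'}|_F\) is invertible after localization, and \(\tx_{\tau''}|_F=x_{\tau''}|_F\).
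So \(F\) is a \(\tau\)-component if and only if \(x_{\tau''}|_F\neq0\).

\begin{lemma}\label{lem:neighbour}
Let \(F\) be a \(\tau\)-component.
Let \(S'\subset S\) be a subtorus of corank one with \(\dim F(S')>\dim F\), and let \(\alpha\) be a linear form on \(\mathfrak{s}\) with kernel \(\mathfrak{s}'\).
Assume that \(\alpha\) is not proportional to any \(a_F(x_i)\) with \(i\in\tau'\).
Then there is a \(\tau\)-component with position \(a_F+\alpha v\) for some non-zero \(v\in V^*\).
\end{lemma}
\begin{proof}
Put \(Z=F(S')\).
The positions of all components of \(Z^S\) agree on \(\mathfrak{s}'\).
So, by Lemma~\ref{lem:positions}, it is enough to find a \(\tau\)-component \(F'\neq F\) in \(Z\).
For \(i\in\tau'\), the form \(a_F(x_i)\) does not vanish on \(\mathfrak{s}'\).
Therefore \(a_{F'}(x_i)\neq0\) for all components \(F'\) of \(Z^S\), and we only need \(\tx_{\tau''}|_{F'}\neq0\).

The restriction \(H^*(Z)\to H^*(F)\) is onto.
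Hence it maps the ideal \(x_{\tau''}H^*(Z)\) onto the non-zero ideal \(x_{\tau''}H^*(F)\).
By Poincar\'e duality the first ideal contains the top class of \(Z\), which restricts to zero on \(F\).
Thus
\[
\dim x_{\tau''}H^*(Z)>\dim x_{\tau''}H^*(F).
\]
As \(H^*(Z)\) is concentrated in even degrees, \(H_S^*(Z)\) is a free \(\C[\mathfrak{s}]\)-module which specializes to \(H^*(Z)\) at \(0\).
So the rank of multiplication by \(\tx_{\tau''}\) on \(H^*_S(Z)\) is at least the left hand side.
Its rank on \(H_S^*(F)\) is the right hand side.
By localization, \(\tx_{\tau''}\) is non-zero on another component of \(Z^S\).
\end{proof}

\section{Lifting relations}
\label{sec:relations}

In this section \(G=G_1\times\dots\times G_r\) is a product of simply connected compact simple Lie groups, acting on \(M\) with finite kernel.
We fix \(h\geq2\) and assume that the Coxeter number \(h_s\) of each \(G_s\) is at least \(h\).
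To simplify the notation, we assign degree \(j\) to the elements of \(H^{2j}\).

Because \(BG\) is \(3\)-connected, each \(x\in V\) has a unique lift \(\tx\in H^2_G(M)\).
These lifts satisfy the linear relations in (\ref{eq:rel}).
The \(H^*(BG)\)-module \(H_G^*(M)\) is free.

Choose a maximal torus and a Coxeter element \(c_s\) in the Weyl group of each \(G_s\).
In the complexified Lie algebra of this torus, \(c_s\) has an eigenvector \(\eta_s\) with eigenvalue \(\zeta_s=\exp(2\pi i/h_s)\) \cite[Chapter 3]{Hum}.
Let \(Y\) be the span of \(\eta_1,\dots,\eta_r\), with coordinates \(\xi_1,\dots,\xi_r\).
Let \(S\) be the smallest subtorus of the maximal torus of \(G\) with \(Y\subset\mathfrak{s}\).
We put
\[
R=\C[\xi_1,\dots,\xi_r],\qquad \mathcal{H}=H_G^*(M)\otimes_{H^*(BG)}R=H_S^*(M)\otimes_{\C[\mathfrak{s}]}R.
\]
Then \(\mathcal{H}\) is a free graded \(R\)-module.
It is generated as an \(R\)-algebra by the \(\tx\), and \(\mathcal{H}/(\xi_1,\dots,\xi_r)=H^*(M)\).

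By the minimality of \(S\), a non-zero rational linear form on \(\mathfrak{s}\) has non-zero restriction to \(Y\).
Hence localization gives
\begin{equation}\label{eq:loc}
\mathcal{H}\subset\mathcal{H}\otimes_R\C(\xi)=\prod_F H^*(F)\otimes\C(\xi),
\end{equation}
where \(F\) runs through the components of \(M^S\) and \(\C(\xi)\) is the field of fractions of \(R\).
The factors are local rings.
An element of a factor is invertible if and only if its restriction to a point of \(F\) is non-zero.
From now on we restrict positions to \(Y\).
They remain distinct, and the sets \(\tau'\), \(\tau''\) do not change.

The element \(c_s\) preserves \(Y\): it multiplies \(\xi_s\) by \(\zeta_s\) and fixes the other coordinates.
So its representatives normalize \(S\) and permute the components of \(M^S\).
Since the \(\tx\) come from \(H_G^*(M)\), we obtain:
\begin{equation}\label{eq:sym}
\text{if \(a\) is the position of a \(\tau\)-component, then so is \(a\circ c_s\).}
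\end{equation}

\begin{lemma}\label{lem:lift}
If \(I\) is a primitive collection with \(w(I)<h\), then \(\tx_I=0\) in \(\mathcal{H}\).
\end{lemma}
\begin{proof}
For any primitive collection \(I\), the class \(\tx_I\) lies in the ideal of \(H_G^*(M)\) generated by the elements of positive degree of \(H^*(BG)\).
The image of such an element in \(R\) is invariant under all \(c_s\).
So it is a polynomial in \(\xi_1^{h_1},\dots,\xi_r^{h_r}\), and it vanishes if its degree is less than \(h\).
Consequently \(\tx_I=0\) in \(\mathcal{H}\) if \(|I|<h\), and \(\tx_I\) is an element \(\gamma_I\in R\) if \(|I|=h\).

It remains to consider the case where \(|I|=h\) and \(J\setminus I=\{l\}\) for a primitive collection \(J\).
Then \(|J|\leq h\) and
\[
\gamma_I\tx_l=\tx_{I\setminus J}\,\tx_J.
\]
If \(|J|<h\), the right hand side vanishes, and \(\gamma_I=0\) because \(x_l\neq0\).
If \(|J|=h\), then \(I\setminus J=\{k\}\) and \(\gamma_I\tx_l=\gamma_J\tx_k\).
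By Lemma~\ref{lem:ring}(2), \(\tx_k\) and \(\tx_l\) are linearly independent over \(R\).
Again \(\gamma_I=0\).
\end{proof}

\begin{lemma}\label{lem:divide}
Let \(\tau\in K\) be \(h\)-rigid and let \(\mathfrak{a}\subset\mathcal{H}\) be the ideal generated by the \(\tx_J\) with \(J\in K\) and \(\tau\cup J\notin K\).
Then the annihilator of \(\mathfrak{a}\) is \(\tx_\tau\mathcal{H}\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lift} and the definition of rigidity, we have \(\tx_\tau\mathfrak{a}=0\).
Conversely, let \(b\) be a homogeneous element with \(b\,\mathfrak{a}=0\).
Filter \(\mathcal{H}\) by the powers of the ideal \((\xi_1,\dots,\xi_r)\).
The associated graded algebra is \(R\otimes H^*(M)\).
By Lemma~\ref{lem:ring}(3), the leading term of \(b\) is killed by the annihilator of \(x_\tau\).
In a Poincar\'e duality algebra every ideal is equal to its double annihilator.
So this leading term lies in \(R\otimes x_\tau H^*(M)\).

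We may therefore subtract from \(b\) a homogeneous multiple of \(\tx_\tau\) so that the filtration increases.
The difference still annihilates \(\mathfrak{a}\).
For degree reasons we reach zero after finitely many steps.
\end{proof}

\section{Bounds for connected groups}
\label{sec:bounds}

The following proposition is the main step in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:main}
In the situation of Section~\ref{sec:relations}, let \(\tau\in K\) be \(h\)-rigid.
Then
\[
\sum_{s=1}^r(h_s-1)\leq n-|\tau|.
\]
\end{prop}
\begin{proof}
Since \(x_\tau\neq0\), there is a \(\tau\)-component \(F\) by (\ref{eq:loc}).
Put \(a=a_F\) and \(\dim F=2f\), and let \(\tau=\tau'\sqcup\tau''\) be the decomposition defined by \(F\).
As \(x_{\tau''}|_F\neq0\), we have \(|\tau''|\leq f\).

\emph{Step 1. There is a homogeneous polynomial \(\Psi\) on \(V^*\times Y\) of degree at most \(n-|\tau|\) such that}
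\[
e(\xi):=\Psi(a(\xi),\xi)\neq0,
\]
\emph{while \(\Psi(a_{F'}(\xi),\xi)=0\) identically for all other \(\tau\)-components \(F'\).}

Integration over \(M\) is an \(R\)-linear map \(\int:\mathcal{H}\to R\) of degree \(-n\).
The pairing \((b,b')\mapsto\int bb'\) is perfect, because it is perfect modulo \((\xi_1,\dots,\xi_r)\).
So there is a class \(\Theta\in\mathcal{H}\) of degree \(n-f\) with
\[
\int\Theta b=\langle b|_F,[F]\rangle\quad\text{for all }b\in\mathcal{H}.
\]
The factors in (\ref{eq:loc}) are orthogonal for this pairing.
Hence \(\Theta\) vanishes on all components other than \(F\).
It does not annihilate the top class of \(F\), so it is invertible on \(F\).

Let \(\mathfrak{a}\) be as in Lemma~\ref{lem:divide}.
We know that \(\tx_\tau\mathfrak{a}=0\) and that \(\tx_{\tau'}\) is invertible on \(F\).
Therefore \(\tx_{\tau''}\mathfrak{a}\) vanishes on \(F\), and \(\tx_{\tau''}\Theta\) annihilates \(\mathfrak{a}\).
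By Lemma~\ref{lem:divide},
\[
\tx_{\tau''}\Theta=\tx_\tau\Theta'
\]
for a homogeneous class \(\Theta'\) of degree \(|\tau''|+n-f-|\tau|\leq n-|\tau|\).

On \(F\), the element \(\Theta-\tx_{\tau'}\Theta'\) annihilates \(x_{\tau''}|_F\neq0\), so it is not invertible.
It follows that \(\Theta'\) is invertible on \(F\).
On another \(\tau\)-component we have \(\tx_\tau\Theta'=0\) and \(\tx_\tau\neq0\), so \(\Theta'\) is not invertible there.
Write \(\Theta'\) as a homogeneous polynomial \(\Psi\) in the \(\tx\) and the \(\xi_s\).
The restriction of \(\Theta'\) to a point of a component \(F'\) is \(\Psi(a_{F'}(\xi),\xi)\).
This completes Step 1.

\emph{Step 2. Let \(v\in V^*\) be non-zero, and let \(B\) be a set of non-zero linear forms on \(Y\).
If \(a+\beta v\) is the position of a \(\tau\)-component for each \(\beta\in B\), then \(\prod_{\beta\in B}\beta\) divides \(e\).}

By Step 1, the polynomial \(\Psi(a(\xi)+zv,\xi)\in R[z]\) vanishes at \(z=\beta\) for each \(\beta\in B\).
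As \(R\) is a domain, it is divisible by \(\prod_{\beta\in B}(z-\beta)\).
Now set \(z=0\).

\emph{Step 3. The degree of \(e\) is at least \(\sum_s(h_s-1)\).}

Write \(a=\sum_s\xi_sv_s\) with \(v_s\in V^*\), and let \(D=\{s;\ v_s=0\}\).
If \(s\notin D\), then (\ref{eq:sym}) gives \(\tau\)-components with positions
\[
a+(\zeta_s^m-1)\xi_sv_s,\qquad 0<m<h_s.
\]
By Step 2, \(\xi_s^{h_s-1}\) divides \(e\).

Now let \(s\in D\).
Apply Lemma~\ref{lem:borel}(1) to the smallest subtorus of \(S\) whose complexified Lie algebra contains \(\eta_s\).
We get a subtorus \(S'\) of corank one with \(\dim F(S')>\dim F\), whose defining form \(\alpha\) satisfies \(\alpha(\eta_s)\neq0\).
All the forms \(a_F(x_i)\) vanish on \(\eta_s\).
So Lemma~\ref{lem:neighbour} yields a \(\tau\)-component with position \(a+\alpha v\), where \(v\neq0\).

Let \(U=\{u\in D;\ \alpha(\eta_u)\neq0\}\).
This set contains \(s\).
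The group generated by the \(c_u\), \(u\in U\), fixes \(a\), and the orbit of \(\alpha|_Y\) under this group has \(\prod_{u\in U}h_u\) elements.
By (\ref{eq:sym}) and Step 2, the product \(\Pi_U\) of the forms in this orbit divides \(e\).
Its degree is \(\prod_{u\in U}h_u\geq\sum_{u\in U}h_u\).

The sets \(U\) obtained in this way cover \(D\).
For each of them we keep one product \(\Pi_U\).
Among the coordinates indexed by \(D\), every factor of \(\Pi_U\) involves exactly those indexed by \(U\).
Hence the \(\Pi_U\) and the \(\xi_s^{h_s-1}\), \(s\notin D\), are pairwise coprime.
Therefore
\[
n-|\tau|\geq\deg e\geq\sum_{s\notin D}(h_s-1)+\sum_{s\in D}h_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on the rank is contained in Lemma~\ref{lem:positions}.
Put \(D_h=\sum_{s:\,h_s\geq h}(h_s-1)\).
Apply Proposition~\ref{prop:main} to the simply connected cover of the product of the simple factors with \(h_s\geq h\), and to an \(h\)-rigid face of least dimension.
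This gives \(D_h\leq d_h\) and proves (1).

A simple group of rank \(r_s\) with Coxeter number \(h_s\) has dimension \(r_s(h_s+1)\).
Moreover \(r_s\leq h_s-1\), with equality exactly when the group is locally isomorphic to \(SU(h_s)\).
Hence
\[
\dim G=\rank G+\sum_s r_sh_s\leq n+\sum_s h_s(h_s-1)=n+2D_2+\sum_{h\geq3}D_h.
\]
This proves (2).
If equality holds in (2), then \(G\) has rank \(n\), all its simple factors are of type \(A\), and \(D_h=d_h\) for all \(h\).
The number of factors \(SU(h)\) is then \((d_h-d_{h+1})/(h-1)\), and their total rank is \(d_2\).
This proves (3).
\end{proof}

Together with Lemma~\ref{lem:examples}(1) and (2), the theorem gives the following bounds.
The case \(\mu=n+1\) of the first one, and the second one, were proved for smooth actions in \cite{W2}.

\begin{cor}\label{cor:bounds}
If all primitive collections of \(P\) have at most \(\mu\) elements, then \(N(M)\leq n(\mu+1)\).
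If the facets of \(P\) can be coloured with \(n\) colours, then \(N(M)\leq3n\).
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Part (1) follows from Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:examples}(4).
On the manifold in part (2), the group \(\prod_lSU(n_l+1)\times T^{\dim Q}\) acts smoothly with finite kernel, and the image of its maximal torus is \(T\).
Its dimension is
\[
\dim Q+\sum_l n_l(n_l+2)=n+\sum_l n_l(n_l+1).
\]
By \cite[Theorem 1.1]{W1}, its image is conjugate to a subgroup of \(G_M\).
So \(G_M\) attains the bound in (1), and hence also the bound in Theorem~\ref{thm:main}(2).
The last assertion follows from Theorem~\ref{thm:main}(3).
\end{proof}

\begin{remark}
By \cite[Section 4]{W1}, successively blowing up the fixed point sets of the simple factors of \(G_M\) turns any quasitoric manifold \(M\) into a bundle \((\prod_lS^{2n_l+1})\times_{T^k}L\).
Assume that \(\dim L\geq4\), and blow up \(L\) along the submanifolds over all faces of its polytope, in order of increasing dimension.
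This replaces the simplicial sphere of \(L\) by its barycentric subdivision.
The subdivision is flag, and each of its vertices has at least two non-neighbours, so it is not a suspension.
Hence Corollary~\ref{cor:sharp}(2) applies to a \(G_M\)-equivariant blow-up of \(M\).
\end{remark}

\section{A homological obstruction}
\label{sec:homological}

Let \(K_h\) be the simplicial complex on \(\mathfrak{F}\) whose minimal non-faces are the primitive collections of weight less than \(h\).
It contains \(K\).

\begin{theorem}\label{thm:homological}
Assume that the fundamental class \([K]\) is non-zero in \(\tilde H_{n-1}(K_h;\Q)\).
Then no compact connected simple Lie group with Coxeter number at least \(h\) acts non-trivially on \(M\).
\end{theorem}
\begin{proof}
Assume that such a group acts non-trivially.
We use the notation of Section~\ref{sec:relations}, with \(r=1\).
By Lemma~\ref{lem:lift}, we have \(\tx_\rho=0\) in \(\mathcal{H}\) for all \(\rho\notin K_h\).
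Choose an alternating simplicial \((n-1)\)-cocycle \(c\) on \(K_h\) with \(\langle c,[K]\rangle\neq0\), and put
\[
\tilde\omega=\sum_\sigma c(\sigma)\det(\lambda_\sigma)\,\tx_\sigma\in\mathcal{H}.
\]
Here \(\sigma\) runs through the \((n-1)\)-simplices of \(K_h\), and \(\lambda_\sigma\) is the matrix with columns \(\lambda_i\), \(i\in\sigma\).
The summands do not depend on the ordering of \(\sigma\).
(For the relation between cohomology classes of a complex and socle elements of its face ring, compare \cite{NS}.)

Let \(\omega\in H^{2n}(M)\) be the image of \(\tilde\omega\).
If \(k\rho\) and \(l\rho\) are distinct maximal simplices of \(K\), then (\ref{eq:rel}) gives
\[
x_\rho\bigl(\det(\lambda_k,\lambda_\rho)x_k+\det(\lambda_l,\lambda_\rho)x_l\bigr)=0.
\]
So \(\sum_{\sigma\in K}\det(\lambda_\sigma)\langle x_\sigma,[M]\rangle\,\sigma\) is a cycle with coefficients \(\pm1\).
Hence \(\langle\omega,[M]\rangle=\pm\langle c,[K]\rangle\neq0\).

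We claim that \(\tx_k\tilde\omega=0\) for all \(k\in\mathfrak{F}\).
In each term of \(\tx_k\tilde\omega\) with \(\sigma=k\rho\), substitute
\[
\det(\lambda_k,\lambda_\rho)\tx_k=-\sum_{l\notin\rho\cup\{k\}}\det(\lambda_l,\lambda_\rho)\tx_l.
\]
We obtain a combination of the elements \(\det(\lambda_\sigma)\tx_k\tx_\sigma\), where \(\sigma=(i_1,\dots,i_n)\) does not contain \(k\) and \(k\sigma\in K_h\).
The coefficient of such an element is
\[
c(\sigma)+\sum_{m=1}^n(-1)^mc(k,i_1,\dots,\widehat{i_m},\dots,i_n)=(\delta c)(k\sigma)=0.
\]
This proves the claim.

By (\ref{eq:loc}), \(\tilde\omega\) is non-zero on some component \(F\) of \(M^S\).
By the claim, no \(\tx_k\) is invertible on \(F\), so \(a_F=0\).
Then \(\omega|_F=\tilde\omega|_F\neq0\), and \(F=M\).
This contradicts the non-triviality of the action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Over a prism we have the product of \(S^2\) with a toric surface, on which \(SO(3)\) acts.
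A polytope obtained from the simplex by cutting off \(m\) vertices carries an iterated blow-up of \(\C P^3\) in \(m\) points.
This manifold is diffeomorphic to the blow-up of \(\C P^3\) in \(m\) distinct points of a line which is fixed by \(SU(2)\).
So \(SU(2)\) acts on it effectively.

Conversely, assume that \(P\) is not a prism and that a non-abelian compact connected Lie group acts effectively on \(M\).
Suppose that \(\{i,k\}\) is a primitive collection of weight two.
Then \(i\) and \(k\) are adjacent to all other vertices of \(K\).
Their stars contain \(2(|\mathfrak{F}|-2)\) triangles, which are all the triangles of \(K\).
So \(K\) is a suspension, contrary to our assumption.
Therefore \(K_2\) is the clique complex of the graph of \(K\).
By Theorem~\ref{thm:homological}, \([K]\) vanishes in this complex.

We show by induction on the number of vertices that a triangulated \(2\)-sphere \(K\) which bounds in its clique complex is a connected sum of boundaries of tetrahedra.
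This is the dual form of the assertion about \(P\).
Such a sphere is not flag.
So either it is the boundary of a tetrahedron, or it has a minimal non-face with three vertices.
In the second case this triangle cuts \(K\) into two smaller spheres \(K'\) and \(K''\).
Their clique complexes meet in a \(2\)-simplex, and their union is the clique complex of \(K\).
By the Mayer--Vietoris sequence, \(K'\) and \(K''\) bound in their own clique complexes, and the induction hypothesis applies.
\end{proof}

\section{Non-connected groups}
\label{sec:nonconnected}

In this section we prove Theorem~\ref{thm:abelian}.
Let \(G\subset\Homeo(M)\) be a compact Lie group acting trivially on \(H^2(M;\Z)\), and hence on \(H^*(M;\Z)\).
Let \(\sigma\) be the maximal simplex of \(K\) corresponding to a \(2\)-rigid vertex.

For each \(k\notin\sigma\), the set \(\sigma\cup\{k\}\) contains a primitive collection of weight one.
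It has the form \(\{i(k),k\}\) with \(i(k)\in\sigma\).
A primitive collection of weight one can be written as \(\{u,v\}\), where \(\{u,v'\}\) is a primitive collection for some \(v'\neq v\).
By Lemma~\ref{lem:ring}, \(x_u\) is a primitive element of \(H^2(M;\Z)\), and \(x_v,x_{v'}\) are part of a basis.

\begin{lemma}\label{lem:intlift}
Every \(x\in H^2(M;\Z)\) lifts to a class \(\tx\in H_G^2(M;\Z)\).
\end{lemma}
\begin{proof}
In the Serre spectral sequence of the Borel construction we have \(E_2=E_3\).
The only obstruction is \(d_3x\in H^3(BG;\Z)\).
For \(u,v,v'\) as above, the relations \(x_ux_v=x_ux_{v'}=0\) give
\[
d_3x_u\otimes x_v+d_3x_v\otimes x_u=0,\qquad d_3x_u\otimes x_{v'}+d_3x_{v'}\otimes x_u=0
\]
in \(H^3(BG;\Z)\otimes H^2(M;\Z)\).
The image of \(\Z x_v\oplus\Z x_{v'}\) in the free group \(H^2(M;\Z)/\Z x_u\) is non-zero modulo every prime.
Hence it contains a primitive element, and \(d_3x_u=0\).
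The first equation then gives \(d_3x_v=0\).
So \(d_3\) vanishes on the basis \(x_k\), \(k\notin\sigma\).
\end{proof}

Fix an additive lift \(x\mapsto\tx\).
For every closed subgroup \(E\subset G\), the Leray--Hirsch theorem shows that \(H_E^*(M)\) is free over \(H^*(BE)\) and is generated as an algebra by the \(\tx\).
This holds with coefficients in \(\Z\) or \(\F_p\).
If \(E\) is an elementary abelian \(p\)-group and \(F\) is a component of \(M^E\), then \(H^2(F\times BE;\Z)=H^2(F;\Z)\oplus H^2(BE;\Z)\).
Therefore
\begin{equation}\label{eq:intres}
\tx|_F=x|_F+a_F(x),\qquad a_F(x)\in H^2(BE;\Z).
\end{equation}

\begin{lemma}\label{lem:abelian}
The group \(G\) is abelian.
\end{lemma}
\begin{proof}
Let \(G'\) be the intersection of the kernels of all homomorphisms \(G\to S^1\).
We show that \(G'\) is trivial.
Since \(H^2(BG;\Z)=\Hom(G,S^1)\), the restriction \(H^2(BG;\Z)\to H^2(BG';\Z)\) is zero.

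For \(u,v,v'\) as above, \(\tx_u\tx_v\) and \(\tx_u\tx_{v'}\) lie in \(H^2(BG)\cdot H^2_G(M)+H^4(BG)\).
So in \(H^*_{G'}(M;\Z)\) they are elements \(\gamma,\gamma'\) of \(H^4(BG';\Z)\).
We have \(\gamma\tx_{v'}=\gamma'\tx_v\), and hence \(\gamma=0\).
Thus \(\tx_{i(k)}\tx_k=0\) for all \(k\notin\sigma\).
It follows that \(\tx_\sigma\tx=0\) in \(H_{G'}^*(M;\Z)\) for all \(x\in H^2(M;\Z)\).

Suppose that \(G'\) is non-trivial.
Then it has a subgroup \(E\) of prime order \(p\).
We take coefficients in \(\F_p\).
The class \(\tx_\sigma\) is part of a basis of \(H_E^*(M)\).
So, after localization, it is non-zero on some component \(F\) of \(M^E\).
Then no \(\tx\) is invertible on \(F\), and \(a_F=0\) by (\ref{eq:intres}).
Hence \(x_\sigma|_F=\tx_\sigma|_F\neq0\) and \(F=M\).
This is impossible because \(G\) acts effectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By Lemma~\ref{lem:abelian}, \(G\) is a product of a torus and a finite abelian group.
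Such a group embeds in \(T\) if all its elementary abelian \(p\)-subgroups have rank at most \(n\).

Let \(E\) be an elementary abelian \(p\)-subgroup of \(G\).
By localization, \(M^E\) is non-empty.
By localization and (\ref{eq:intres}), the \(\F_p\)-cohomology of each component of \(M^E\) is generated by restrictions of classes in \(H^2(M;\Z)\).
So each component has even dimension.
The same holds for all subgroups of \(E\).
Now Lemma~\ref{lem:borel}(2) gives \(\rank E\leq n\).
\end{proof}

\end{document}
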